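\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Generators for truncated maximal parabolic subalgebras]
{Explicit generators for the Poisson centre of truncated maximal parabolic
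subalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fauquant-Millet and Lamprou on the
Poisson centre of truncated maximal parabolic subalgebras in types B, D,
${\rm E}_6$ and in one case of type ${\rm E}_7$. We recover polynomiality, the
degrees, an adapted pair and a Weierstrass section. In types B and D the
generators are read off from two determinants. The two exceptional cases are
reduced to ${\rm D}_6$ and to ${\rm G}_2$. The proof uses no bounds on formal
characters and no combinatorics of Heisenberg sets.
\end{abstract}

\maketitle

\section{Introduction.}

We work over an algebraically closed field $k$ of characteristic zero.

Let $\g$ be a simple Lie algebra and $\p$ the maximal parabolic subalgebra
obtained by removing the simple root $\alpha_s$, in Bourbaki's numbering. The
semi-invariants in $S(\p)$ span the Poisson semicentre $Sy(\p)$, which is also
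the Poisson centre $Y(\q)$ of the truncation $\q=[\p,\p]$. One asks whether this
algebra is polynomial, and whether it restricts isomorphically to an affine
subspace of $\q^*$, as in Kostant's slice theorem~\cite{K}.

Fauquant-Millet and Joseph~\cite{FJ} bounded the formal character of $Sy(\p)$
from both sides, and proved polynomiality when the two bounds agree. Slices for
these maximal parabolic subalgebras were built in~\cite{FL1}. The case where
$\q$ is the centraliser of a highest root vector was treated in~\cite{PPY}
and~\cite{J2}, except in type ${\rm E}_8$, where polynomiality fails~\cite{Y1}.
Fauquant-Millet and Lamprou~\cite{FL2} then settled the following cases.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
$\g$ & $s$ & degrees of the generators\\ \hline
${\rm B}_n$ & even & $\frac s2,\ \frac s2+2$;\ \ $s+4,s+6,\dots,2s$;\ \
 $s+2,s+4,\dots,2n-s$\\
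${\rm D}_n$ & even, $\le n-2$ & $\frac s2,\ \frac s2+2$;\ \ $s+4,s+6,\dots,2s$;\ \
 $s+2,s+4,\dots,2n-s-2$;\ \ $n-\frac s2$\\
${\rm D}_n$, $n$ even & $n-1,\ n$ & $\frac n2,\ \frac n2+2,\ \frac n2+4$;\ \
 $n+6,n+8,\dots,2n$\\
${\rm E}_7$ & $3$ & $3,\ 6,\ 8,\ 10,\ 18$\\
${\rm E}_6$ & $1,\ 6$ & $6,\ 8,\ 18$
\end{tabular}
\end{center}

\noindent
(A progression is empty if its last term is less than its first.) In each case
they proved that $Y(\q)$ is polynomial with these degrees and that an adapted
pair yields a Weierstrass section. Hence the invariant fractions of $S(\p)$ form
a purely transcendental extension of $k$. With the earlier results, this gives
polynomiality for every maximal parabolic subalgebra in types B, D and
${\rm E}_6$.

Their proof constructs a regular element of $\q^*$ from a family of Heisenberg
sets of roots. Regularity is checked through two non-degeneracy lemmas and a
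root-by-root study of stationary and cyclic roots. The resulting upper bound for
the character is then matched with the lower bound of~\cite{FJ}. The later
paper~\cite{F}, on other parabolic subalgebras, follows the same plan.

Here we prove all these statements (Theorems~\ref{thmBD}, \ref{thmD},
\ref{thmE7} and~\ref{thmE6}) in the opposite order. We first write down
invariants, and then a family of points on which they take arbitrary prescribed
values. This shows at once that they generate $Y(\q)$. Regularity is never
checked directly: it follows from the sum of the degrees, and so do the adapted
pair and the slice (Lemma~\ref{reg}). In types B and D the invariants come from
two pencils of bilinear forms, and on our family their determinants reduce to
determinants of size at most four. The adapted pair is obtained up to conjugacy,
so we do not reproduce the particular lists of roots in~\cite{FL2}.

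Several ideas are borrowed. Lemma~\ref{reg} is a variant of the degree criteria
of~\cite{P,PPY} and of results of Joseph and Shafrir~\cite{JS} on adapted pairs.
The chains of Section~\ref{secchain} are Kronecker blocks of matrix pencils. The
passage from ${\rm E}_7$ to ${\rm D}_6$ is used in~\cite{FL2} at the level of
roots, and reduction by the Heisenberg subalgebra is the first step of the
Kostant cascade~\cite{J1}. When the nilradical is abelian (the third and fifth
lines of the table), polynomiality also follows from the work of Panyushev and
Yakimova on semi-direct products~\cite{Y2,PY}. We follow them in passing from
${\rm E}_6$ to $\so_7\ltimes k^8$ and then to ${\rm G}_2$, and in correcting an
invariant by a power of a smaller one. None of these results is assumed. Beyond
general facts we use only Ra\"\i s' index formula, Kostant's differential
criterion and the orbits of $\Spin_7$ and $\Spin_{10}$ on spinors, all three in
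Section~\ref{secE6} alone.

\section{Preliminaries.}

Let $\fa$ be the Lie algebra of a connected linear algebraic group. We view
$S(\fa)$ as $k[\fa^*]$ and write $Y(\fa)$ for its invariants. For
$\eta\in\fa^*$, the stabiliser $\fa_\eta$ is the kernel of the skew form
$\eta([\,,\,])$. Thus $\fa\cdot\eta=\fa_\eta^\perp$, and this space has even
dimension. The index $\ind\fa$ is the least value of $\dim\fa_\eta$, and $\eta$
is \emph{regular} if it attains this value. For $f\in Y(\fa)$ one has
$\dd_\eta f\in\fa_\eta$, so $Y(\fa)$ has transcendence degree at most $\ind\fa$.

\begin{Definition}
A \emph{section} of $f_1,\dots,f_l\in S(\fa)$ is a morphism
$\sigma:k^l\to\fa^*$ such that $f_i(\sigma(a))=a_i$ for all $i$ and all
$a\in k^l$.
\end{Definition}

Let $\h\subset\p$ be a Cartan subalgebra of $\g$, and $x_\gamma$ a root vector
for each root $\gamma$. We take $\p$ standard; the opposite algebra, used
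in~\cite{FL2}, is its image under a Chevalley involution. The canonical
truncation of $\p$ is $\q=[\p,\p]$, and $Sy(\p)=Y(\q)$ (see~\cite[2.3 and
Sect.~3]{F} for these standard facts). The connected group $Q$ with Lie algebra
$\q$ is an extension of a semisimple group by a unipotent group, so it has no
non-trivial characters. Put $\h_\Lambda=\h\cap\q$. The Killing form identifies
$\q^*$ with the opposite algebra of $\q$. For a set $T$ of roots of the latter,
$\g_T\subset\q^*$ is the span of the $x_\gamma$ with $\gamma\in T$.

An \emph{adapted pair} is a pair $(h,y)\in\h_\Lambda\times\q^*$ with $y$ regular
and $h\cdot y=-y$. An affine subspace of $\q^*$ is a \emph{Weierstrass section}
if restriction maps $Y(\q)$ isomorphically onto its algebra of polynomial
functions. It is an \emph{affine slice} if the orbits meeting it have dense
union and each of them meets it exactly once, transversally.

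\begin{Definition}
We say that $\p$ has \emph{property} (P) \emph{with degrees}
$\delta_1,\dots,\delta_l$ if the following hold.
\begin{enumerate}
\item $Sy(\p)=Y(\q)$ is a polynomial algebra on homogeneous generators of
degrees $\delta_1,\dots,\delta_l$, and $l=\ind\q$.
\item There are an adapted pair $(h,y)$ and a set of roots $T$ such that
$y+\g_T$ is both a Weierstrass section and an affine slice. The eigenvalues of
$h$ on $\g_T$ are the $\delta_i-1$.
\item The field $C(\p)$ of $\p$-invariant fractions of $S(\p)$ is purely
transcendental over $k$.
\end{enumerate}
\end{Definition}

\section{A lemma of regularity.}

\begin{lemma}\label{reg}
Let $f_1,\dots,f_l\in Y(\q)$ be homogeneous of positive degrees
$\delta_1,\dots,\delta_l$. Assume that
\begin{enumerate}
\item[(i)] they have a section $\sigma$,
\item[(ii)] $\ind\q\le l$,
\item[(iii)] $\delta_1+\dots+\delta_l=\frac12(\dim\q+l)$.
\end{enumerate}
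Then $Y(\q)=k[f_1,\dots,f_l]$, and $\p$ has property {\rm (P)} with these
degrees.
\end{lemma}

\begin{proof}
\emph{Polynomiality.} The map $\sigma^*:Y(\q)\to k[a_1,\dots,a_l]$ sends $f_i$
to $a_i$, so it is onto. Its source is a domain of transcendence degree at most
$l$, so it is also injective. Hence the $f_i$ freely generate $Y(\q)$, and
$\ind\q=l$.

\emph{Regularity.} Put $y=\sigma(0)$ and
$\Omega(\eta)=\dd_\eta f_1\wedge\dots\wedge\dd_\eta f_l$. By (i), $f_i(y)=0$ for
all $i$ and $\Omega(y)\ne0$. The greatest common divisor of the coordinates of
$\Omega$ is a homogeneous semi-invariant of $Q$, hence an invariant. It is
non-zero at $y$, where all the $f_i$ vanish, so it is constant.

Let $\Pi(\eta)$ be the exterior power of order $\frac12(\dim\q-l)$ of the form
$\eta([\,,\,])$, viewed in $\Lambda^l\q$ by means of a volume form. It is
non-zero exactly when $\eta$ is regular, and then it spans the line
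$\Lambda^l\q_\eta$, which contains $\Omega(\eta)$. So $\Pi$ is a non-zero
rational multiple of $\Omega$. The multiplier is a polynomial, because the
coordinates of $\Omega$ are coprime. It is constant, because $\Pi$ and $\Omega$
have the same degree by (iii). Therefore $\eta$ is regular whenever
$\Omega(\eta)\neq0$, and the $\dd_\eta f_i$ then form a basis of $\q_\eta$. This
applies to $y$.

\emph{The adapted pair.} Put $z_i=\dd_yf_i$. Euler's identity gives
$y(z_i)=\delta_if_i(y)=0$, so $y\in\q_y^\perp=\q\cdot y$. Choose $h\in\q$ with
$h\cdot y=-y$. The semisimple part of $h$ has the same property. After
conjugating $\sigma$ by an element of $Q$, we may therefore take
$h\in\h_\Lambda$.

\emph{The slice.} The map $\eta\mapsto\dd_\eta f_i$ is equivariant and
homogeneous of degree $\delta_i-1$, so $[h,z_i]=(1-\delta_i)z_i$. An element of
$\q_y\cap\h$ commutes with $h$, so it is a combination of those $z_i$ with
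$\delta_i=1$. These are central in $\q$. The element is then killed by every
positive root, and is zero. Consequently the root vectors of $\q^*$ span
$\q^*/\q\cdot y=\q_y^*$, and we can choose $T$ with $\q^*=\q\cdot y\oplus\g_T$.
The basis $(y_i)$ of $\g_T$ dual to $(z_i)$ satisfies
$h\cdot y_i=(\delta_i-1)y_i$.

The vector field $\eta\mapsto\eta+h\cdot\eta$ multiplies $f_i$ by $\delta_i$. It
is tangent to $y+\g_T$, and in the coordinates $y+\sum t_jy_j$ it equals
$\sum\delta_jt_j\,\partial/\partial t_j$. So the restriction of $f_i$ is
homogeneous of weight $\delta_i$ when $t_j$ has weight $\delta_j$. Its linear
part is $t_i$. Hence it equals $t_i$ plus a polynomial in the $t_j$ with
$\delta_j<\delta_i$. Thus the $f_i$ restrict to coordinates on $y+\g_T$, which
is a Weierstrass section. In particular an orbit meets it at most once. At each
of its points $\eta$ we have $\Omega(\eta)\ne0$, so
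$\q\cdot\eta=\bigcap_i\ker\dd_\eta f_i$ is complementary to $\g_T$. It is
therefore an affine slice.

\emph{The field.} Write $\p=\q\oplus k\varpi_s^\vee$, with $\varpi_s^\vee$ the
fundamental coweight. We can choose the free generators of $Y(\q)$ to be
eigenvectors of $\varpi_s^\vee$. Every element of $C(\p)$ is a quotient of two
semi-invariants of the same weight. So $C(\p)$ is generated by the Laurent
monomials of weight zero in these generators. Such monomials form a free abelian
group, and a basis of this group generates $C(\p)$ freely.
\end{proof}

\section{A lemma on determinants.}\label{secchain}

Let $\Phi$ be a bilinear form over $k(t)$ on a space with basis
$B\sqcup\{e_1,\dots,e_N\}\sqcup\{e'_1,\dots,e'_N\}$, where $N\ge0$, and let
$e_0\in B$. We say that the $e_i,e'_i$ form a \emph{chain of sign}
$\epsilon=\pm1$ \emph{attached to} $e_0$ if, for $1\le i\le N$, the only
non-zero entries in the row and column of $e'_i$ are
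\[
\Phi(e'_i,e_i)=t,\qquad \Phi(e'_i,e_{i-1})=-1,\qquad
\Phi(e_i,e'_i)=\epsilon t,\qquad \Phi(e_{i-1},e'_i)=\epsilon .
\]

\begin{lemma}\label{chain}
Put $x(t)=\sum_{i=0}^Nt^{-i}e_i$. Let $\bar\Phi$ be the matrix indexed by $B$
obtained from $\Phi$ by replacing $e_0$ with $x(-t)$ in the first argument and
with $x(t)$ in the second. Then $\det\Phi=(-\epsilon t^2)^N\det\bar\Phi$.
\end{lemma}

\begin{proof}
These replacements do not change the determinant, and
$\Phi(e'_i,x(t))=\Phi(x(-t),e'_i)=0$. In the order $(e_i),B,(e_i')$ the matrix
becomes
\[
\begin{pmatrix}*&*&L'\\ *&\bar\Phi&0\\ L&0&0\end{pmatrix},
\]
where $L$ and $L'$ are triangular of size $N$, with diagonal entries $t$ and
$\epsilon t$ respectively.
\end{proof}

\section{Types B and D, the invariants.}\label{secinv}

Let $\g=\so(V)$, with symmetric form $(\,,\,)$. Let $\p$ be the stabiliser of an
isotropic subspace $U$ of even dimension $s=2r\ge2$, and put $m=\dim V-2s$. The
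first three lines of the table correspond to $m$ odd, to $m\ge4$ even, and to
$m=0$ with $s\geq 4$. Write $V=U\oplus W\oplus U^*$ with $U^\perp=U\oplus W$.
Fix dual bases $(u_i)$, $(u_i^*)$ of $U$, $U^*$ and an orthonormal basis of $W$.
Determinants and Pfaffians refer to these bases. We have
\[
\q=\bigl(\fsl(U)\times\so(W)\bigr)\oplus(U\otimes W)\oplus\Lambda^2U .
\]
Put $l=1+r+[m/2]$. Then $\dim\q=s^2-1+\binom m2+sm+\binom s2$ gives
\begin{equation}\label{magic}
\tfrac12(\dim\q+l)=3r^2+rm+[m^2/4].
\end{equation}

\begin{lemma}\label{index}
One has $\ind\q\le l$.
\end{lemma}

\begin{proof}
Take $\eta\in\q^*$ which is zero on $U\otimes W$, is given on $\Lambda^2U$ by a
non-degenerate form $\omega$, and has regular restriction to
$\fl=\mathfrak{sp}(\omega)\times\so(W)$. For the form $\eta([\,,\,])$, the
summand $U\otimes W$ is non-degenerate and orthogonal to the other two. So an
element of $\q_\eta$ has the form $x+z$ with $x\in\fsl(U)\times\so(W)$ and
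$z\in\Lambda^2U$. Pairing with $\Lambda^2U$ gives $x\in\fl$. Pairing with $\fl$
then puts $x$ in the stabiliser of $\eta|_\fl$, which has dimension $r+[m/2]$.
If $x=0$, then $z$ annihilates the hyperplane $\fsl(U)\cdot\omega$ of
$\Lambda^2U^*$, so it lies on a fixed line.
\end{proof}

In this section and the next two we view $\q^*$ as $\g/\q^\perp$. To $X\in\g$ we
attach a skew form $\xi$ on $U^\perp$, its restriction $\omega$ to $U$, and a
symmetric form $\Sigma$ on $U$:
\[
\xi(w,w')=(Xw,w'),\qquad \omega=\xi|_U,\qquad \Sigma(u,u')=(Xu,Xu').
\]
An element of $\q^\perp$ maps $U^\perp$ into $U$ and acts on $U$ by a scalar
$\lambda$. Adding it to $X$ does not change $\xi$, and changes $\Sigma(u,u')$ by
$\lambda\omega(u,u')+\lambda\omega(u',u)=0$. So the three forms depend only on
the image of $X$ in $\q^*$, and they do so $Q$-equivariantly. Now $Q$ preserves
$(\,,\,)$ and acts on $U$ and on $U^\perp$ with determinant $1$. Hence $Y(\q)$
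contains $p=\Pf\omega$, the Pfaffian $\Pf\xi$ when $m$ is even, and the
coefficients of
\[
c(t)=\det(\Sigma+t\omega)=\sum_{i=0}^rc_it^{s-2i},\qquad
d(t)=\det\bigl(\xi+t(\,,\,)|_{U^\perp}\bigr)=\sum_{j=0}^{[m/2]}d_jt^{m-2j}.
\]
The parities in $t$ follow by transposition. The degrees are $\deg p=r$,
$\deg\Pf\xi=r+m/2$ and $\deg c_i=\deg d_i=s+2i$. We set $d_1=0$ if $m\le1$.

Write $Xu_i=\sum_jA_{ij}u_j+v_i+\sum_j\omega_{ij}u_j^*$ with $v_i\in W$. The
form $\xi$ and the matrix $A$ can be chosen freely and independently, and
$(v_i,w)=\xi(u_i,w)$ for $w\in W$. With $\Gamma_{ij}=(v_i,v_j)$ we have
\begin{equation}\label{Sigma}
\Sigma=\Gamma+\omega A^{\mathsf T}+(\omega A^{\mathsf T})^{\mathsf T}.
\end{equation}
Split $U=K\oplus U'$, with $K$ spanned by $u_1,u_2$ and $U'$ by the other $u_i$.
For $\tau\in k$ put
\[
\omega_\tau=\tau J\oplus\omega',\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \omega'=J\oplus\dots\oplus J .
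\]
Suppose that $\omega=\omega_\tau$. Then $p=\tau$, and by~\eqref{Sigma} the
$K\times K$ block of $\Sigma$ is
\begin{equation}\label{block}
\Sigma_K=\Gamma_K+\tau M,\qquad M\ \text{symmetric.}
\end{equation}
This is the only constraint on $\Sigma$. Indeed $\omega_\tau A^{\mathsf T}$ is
obtained from an arbitrary matrix by multiplying its first two rows by $\tau$.
So, given $\xi$, we may prescribe $M$ and the entries of $\Sigma$ outside this
block, and solve~\eqref{Sigma} by a matrix $A$ depending polynomially on the
data.

\begin{lemma}\label{div}
One has $c_1-d_1=pf$ with $f\in Y(\q)$ of degree $r+2$. If $m=0$, then
$c_2-\frac14f^2=pg$ with $g\in Y(\q)$ of degree $r+4$.
\end{lemma}

\begin{proof}
The Pfaffian $p$ is irreducible, and the ${\rm SL}(U)$-orbit of $\omega_0$ is
dense among degenerate skew forms. So an invariant is divisible by $p$ as soon
as it vanishes whenever $\omega=\omega_0$.

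Take $\omega=\omega_\tau$, and let $R(t)$ be the $2\times2$ Schur complement of
the $U'\times U'$ block of $\Sigma+t\omega$. At $t=\infty$ we have
$R(t)=\tau tJ+\Sigma_K+O(t^{-1})$, and $R(-t)=R(t)^{\mathsf T}$. Thus
$R=\phi J+R_0$, where $\phi=\tau t+\rho t^{-1}+O(t^{-3})$ is a scalar and
$R_0=\Sigma_K+O(t^{-2})$ is symmetric. Therefore
\[
c(t)=t^{s-2}(1+\kappa t^{-2}+\cdots)(\phi^2+\det R_0),\qquad
c_1=\kappa\tau^2+2\rho\tau+\det\Sigma_K ,
\]
where $\rho$ and $\kappa$ are polynomials in the entries of $\Sigma$. At
$\tau=0$, \eqref{block} gives $c_1=\det\Gamma_K$.

Still at $\tau=0$, eliminate the block $\omega'$ from $\xi+t(\,,\,)$. With $v$
the matrix with rows $v_1,v_2$, and some matrix $Z$ independent of $t$, we get
\[
d(t)=\det\begin{pmatrix}0&v\\-v^{\mathsf T}&Z+t\end{pmatrix}
=\det(Z+t)\det\bigl(v(Z+t)^{-1}v^{\mathsf T}\bigr)
=t^{m-2}\det\Gamma_K+O(t^{m-3}).
\]
So $d_1=\det\Gamma_K=c_1$, all three being zero if $m\le 1$. This proves the
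first assertion.

If $m=0$ then $\Sigma_K=\tau M$, so $f=2\rho+\tau(\kappa+\det M)$. At $\tau=0$
we have $R_0=O(t^{-2})$, so $c(t)=\rho^2t^{s-4}+O(t^{s-6})$ and
$c_2=\rho^2=\frac14f^2$.
\end{proof}

In the next two sections we specify $\xi$ and $\Sigma$ by listing entries. Every
entry not listed, and not determined by symmetry or skew-symmetry, is zero.

\section{Types B and D, non-extremal case.}

Assume that $m$ is odd or $m\ge4$, and put $\mu=[(m-1)/2]$. Consider the $l$
invariants
\begin{equation}\label{gens}
p,\ f,\ c_2,\dots,c_r,\qquad d_1,\dots,d_\mu,\qquad
\text{and $\Pf\xi$ if $m$ is even.}
\end{equation}

\begin{lemma}\label{secBD}
The invariants~\eqref{gens} have a section.
\end{lemma}

\begin{proof}
The parameters are $\tau$, $a_1,\dots,a_r$, $b_1,\dots,b_\mu$, and $b_0$ if $m$
is even. We set $b_1=0$ if $\mu=0$.

Choose a basis of $W$ made of $\mu$ hyperbolic pairs $z_i,z'_i$, a unit vector
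$w$ and, if $m$ is even, a second unit vector $w'$, these $\mu+1$ or $\mu+2$
pieces being orthogonal. Put $z_0=u_1$. Define $\xi$ by $\xi|_U=\omega_\tau$ and
\[
\xi(u_2,w)=1,\quad \xi(z'_i,z_{i-1})=-1,\quad
\xi(z_{i-1},z_i)=(-1)^{i-1}\tfrac12b_i\ \ (1\le i\le\mu),\quad
\xi(z_\mu,w')=b_0 .
\]
Then $v_2=w$, and $v_1=z_1+\frac12b_1z'_1$ (or $v_1=0$ if $\mu=0$). So
$\Gamma_K=\operatorname{diag}(b_1,1)$.

Rename $u_3,\dots,u_s$ as $e'_1,e_1,\dots,e'_{r-1},e_{r-1}$, and put $e_0=u_1$.
Define $\Sigma$ by
\[
\Sigma_K=\operatorname{diag}(b_1+\tau a_1,\,1),\quad \Sigma(e'_i,e_{i-1})=-1,
\quad \Sigma(e_i,e_i)=(-1)^ia_{i+1}\ \ (1\le i\le r-1).
\]
This satisfies~\eqref{block}, so it comes from a point of $\q^*$ depending
polynomially on the parameters.

For $\Sigma+t\omega$, the $e_i,e_i'$ form a chain of sign $-1$ attached to
$u_1$. Lemma~\ref{chain} gives
\begin{align*}
c(t)&=t^{s-2}\det\begin{pmatrix}
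b_1+\tau a_1+\sum_{i=2}^ra_it^{2-2i}&\tau t\\-\tau t&1\end{pmatrix}\\
&=\tau^2t^s+(b_1+\tau a_1)t^{s-2}+\sum_{i=2}^ra_it^{s-2i}.
\end{align*}
The form $\xi+t(\,,\,)$ is the direct sum of $\omega'$, of determinant $1$, and
a form on $K\oplus W$. For the latter, the $z_i,z'_i$ form a chain of sign $1$
attached to $u_1$. The factor $(-1)^\mu$ of Lemma~\ref{chain} cancels the Gram
determinant of our new basis of $W$. With $\psi=\sum_{j=1}^\mu b_jt^{1-2j}$ we
obtain, in the basis $u_1,u_2,w,w'$,
\begin{align*}
d(t)&=t^{2\mu}\det\begin{pmatrix}
\psi&\tau&0&(-t)^{-\mu}b_0\\
-\tau&0&1&0\\
0&-1&t&0\\
-t^{-\mu}b_0&0&0&t
\end{pmatrix}\\
&=\tau^2t^m+\sum_{j=1}^\mu b_jt^{m-2j}+(-1)^\mu b_0^2 .
\end{align*}
If $m$ is odd, the last row, the last column and the last term are omitted.

Thus $p=\tau$, $d_j=b_j$ for $j\le\mu$, $f=a_1$, and $c_i=a_i$ for $i\ge2$. If
$m$ is even, $(\Pf\xi)^2=d(0)$ shows that $\Pf\xi$ is a non-zero constant
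multiple of $b_0$, and we rescale $b_0$.
\end{proof}

\begin{theorem}\label{thmBD}
Let $s$ be even, and let $\g$ be of type ${\rm B}_n$ with $2\le s\le n$, or of
type ${\rm D}_n$ with $2\le s\le n-2$. Then the invariants~\eqref{gens} freely
generate $Y(\q)$, and $\p$ has property {\rm (P)} with the degrees given in the
table.
\end{theorem}

\begin{proof}
The degrees of $p,f,c_2,\dots,c_r$ add up to $3r^2+r$. Those of
$d_1,\dots,d_\mu$ add up to $2r\mu+\mu(\mu+1)$. If $m$ is even, $\Pf\xi$ has
degree $r+\mu+1$. For both parities of $m$ the total is~\eqref{magic}. By
Lemmas~\ref{index} and~\ref{secBD}, we may apply Lemma~\ref{reg}.
\end{proof}

\section{Type D, the extremal case.}

Now let $m=0$ and $n=s=2r\ge4$.

\begin{lemma}\label{secD}
The $l=r+1$ invariants $p,f,g,c_3,\dots,c_r$ have a section.
\end{lemma}

\begin{proof}
Rename $u_3,\dots,u_s$ as $e'_1,e_1,\dots,e'_{r-2},e_{r-2},e',e$, and put
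$e_0=u_1$. Take $\omega=\omega_\tau$ and
\begin{gather*}
\Sigma_K=\operatorname{diag}(\tau a_2,\,0),\qquad
\Sigma(e',u_2)=\Sigma(e,e)=-1,\qquad \Sigma(u_1,e)=\tfrac12a_1,\\
\Sigma(e'_i,e_{i-1})=-1,\qquad \Sigma(e_i,e_i)=(-1)^ia_{i+2}
\qquad(1\le i\le r-2).
\end{gather*}
Since $\Gamma=0$, this satisfies~\eqref{block}. There are now two chains of sign
$-1$: the $e_i,e'_i$ are attached to $u_1$, and $e,e'$ to $u_2$. Applying
Lemma~\ref{chain} twice gives
\begin{align*}
c(t)&=t^{s-2}\det\begin{pmatrix}
\tau a_2+\sum_{i=3}^ra_it^{4-2i}&\tau t+\frac12a_1t^{-1}\\[2pt]
-\tau t-\frac12a_1t^{-1}&t^{-2}\end{pmatrix}\\
&=\tau^2t^s+\tau a_1t^{s-2}+\bigl(\tfrac14a_1^2+\tau a_2\bigr)t^{s-4}
+\sum_{i=3}^ra_it^{s-2i}.
\end{align*}
So $p=\tau$, $f=a_1$, $g=a_2$, and $c_i=a_i$ for $i\geq3$.
\end{proof}

\begin{theorem}\label{thmD}
Let $\g$ be of type ${\rm D}_n$ with $n\ge4$ even, and let $s=n-1$ or $n$. Then
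$\p$ has property {\rm (P)} with degrees
$\frac n2,\frac n2+2,\frac n2+4,n+6,n+8,\dots,2n$. For $s=n$, the invariants
$p,f,g,c_3,\dots,c_r$ freely generate $Y(\q)$.
\end{theorem}

\begin{proof}
A diagram automorphism reduces us to $s=n$. The degrees add up to $3r^2$, which
is~\eqref{magic}. Apply Lemmas~\ref{index}, \ref{secD} and~\ref{reg}.
\end{proof}

\section{Type ${\rm E}_7$.}

Let $\g$ be of type ${\rm E}_7$ and $s=3$. The highest root is
$\theta=\varpi_1$. The roots not involving $\alpha_1$ form a system of type
${\rm D}_6$, in which $\alpha_3$ is a spin node. Let
$\q_0=\fsl_6\ltimes\Lambda^2k^6$ be the corresponding truncated parabolic
subalgebra. It has dimension $50$, and by Theorem~\ref{thmD} it has index $4$
and basic invariants $p,f,g,c_3$, of degrees $3,5,7,12$. Since $\Sigma$ is
linear in $\omega$ when $m=0$, their degrees in $\Lambda^2k^6$ are $3,3,3,6$.

Let $\fv$ be the span of the $32$ root vectors whose roots contain $\alpha_1$
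with coefficient $1$. Then $\fv\oplus kx_\theta$ is a Heisenberg algebra, and
\[
\q=kx_{-\alpha_1}\oplus\fr,\qquad \fr=\fr_0\oplus\fv,\qquad
\fr_0=k\alpha_1^\vee\oplus\q_0\oplus kx_\theta,\qquad\dim\q=85 .
\]
Here $\fr$ and $\fr_0$ are subalgebras, and $\fr_0$ normalises $\fv$. Their
connected groups satisfy $R=\exp(\fv)R_0$.

\begin{lemma}\label{lemE7}
One has $\ind\q=5$, and $Y(\q)$ contains homogeneous elements of degrees
$3,6,8,10,18$ which have a section.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\q^*$ be the open set $x_\theta\ne0$, and let $\mathcal S$
be the set of $\eta\in\mathcal O$ vanishing on $\fv$. It is $R_0$-stable. For
$v\in\fv$, the element $\exp v$ changes $\eta|_\fv$ by $-\eta([v,\cdot\,])$, and
this form on $\fv$ is non-degenerate for $\eta\in\mathcal O$. So
$(v,\eta)\mapsto\exp(v)\eta$ is an isomorphism
$\fv\times\mathcal S\to\mathcal O$. Hence each $R_0$-invariant regular function
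on $\mathcal S$ extends uniquely to an $R$-invariant regular function on
$\mathcal O$.

The algebra $\q_0$ commutes with $x_\theta$ and $x_{-\alpha_1}$, and
$[x_\theta,x_{-\alpha_1}]\in\fv$ vanishes on $\mathcal S$. The weights of
$\alpha_1^\vee$ on $x_\theta$, $x_{-\alpha_1}$, $\fsl_6$ and $\Lambda^2k^6$ are
$1,-2,0,-1$. So the functions
\[
x_\theta^2x_{-\alpha_1},\qquad x_\theta^3p,\qquad x_\theta^3f,\qquad
x_\theta^3g,\qquad x_\theta^6c_3
\]
on $\mathcal S$ are $R_0$-invariant. Their extensions $F_1,\dots,F_5$ are
homogeneous of degrees $3,6,8,10,18$. We get a section inside $\mathcal S$ by
taking $\eta(x_\theta)=1$, $\eta(\alpha_1^\vee)=0$, $\eta(x_{-\alpha_1})$
arbitrary, and $\eta|_{\q_0}$ as in Lemma~\ref{secD}. In particular the $F_i$
are algebraically independent, so $\dim\fr\cdot\eta\le80$ for generic $\eta$.

Conversely, let $\eta\in\mathcal S$ have regular restriction to $\q_0$. The
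space $\fv\cdot\eta$ supplies $32$ directions transverse to $\mathcal S$. The
space $\fr_0\cdot\eta$ is tangent to $\mathcal S$, and has dimension at least
$1+46+1$. Indeed:
\begin{itemize}
\item $\alpha_1^\vee\cdot\eta$ is non-zero on $x_\theta$;
\item $\q_0\cdot\eta$ vanishes on $x_\theta$, and has image of dimension $46$ in
$\q_0^*$;
\item $x_\theta\cdot\eta$ vanishes on $x_\theta$ and $\q_0$, but not on
$\alpha_1^\vee$.
\end{itemize}
The $R$-conjugates of such $\eta$ are dense, so $\dim\fr\cdot\eta=80$ for
generic $\eta$.

Now $\q\cdot\eta$ contains $\fr\cdot\eta$ with codimension at most one, and has
even dimension. Therefore $\q\cdot\eta=\fr\cdot\eta$ for generic $\eta$. It
follows that $\ind\q=5$ and that the $F_i$ are $Q$-invariant. The polar divisor
of $F_i$ is then $Q$-stable and supported on the hyperplane $x_\theta=0$. This
hyperplane is not $Q$-stable, because $[x_{-\alpha_1},x_\theta]\notin
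kx_\theta$. So $F_i$ is a polynomial.
\end{proof}

Since $3+6+8+10+18=\frac12(85+5)$, Lemma~\ref{reg} gives the following.

\begin{theorem}\label{thmE7}
For $\g$ of type ${\rm E}_7$ and $s=3$, the algebra $\p$ has property {\rm (P)}
with degrees $3,6,8,10,18$.
\end{theorem}

\section{Type ${\rm E}_6$.}\label{secE6}

Let $\g$ be of type ${\rm E}_6$ and $s=1$ or $6$. Then
$\q=\so_{10}\ltimes\mathbb S$, where $\mathbb S$ is a half-spin module, and
$\dim\q=61$.

Consider first any semi-direct product $\fl\ltimes M$, where $M$ is a module for
a connected group $L$, viewed as an abelian ideal. The group $\exp M$ moves a
point $(\zeta,v)\in\fl^*\times M^*$ only by adding to $\zeta$ elements of
$\fl_v^\perp$. So an $L$-invariant function which depends only on $v$ and
$\zeta|_{\fl_v}$ is invariant under $\fl\ltimes M$. Ra\"\i s' formula~\cite{R}
states that $\ind(\fl\ltimes M)=\operatorname{codim}(L\cdot v)+\ind\fl_v$ for
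generic $v\in M^*$.

From now on $M\simeq M^*$ is the spin module of $\Spin_7$. We use two classical
facts, for which see Igusa~\cite{I}.
\begin{enumerate}
\item[(I1)] $\Spin_7$ preserves a non-degenerate quadratic form $q$ on $M^*$,
and is transitive on the non-zero vectors of each level set of $q$. The
stabiliser of a non-isotropic vector is ${\rm G}_2$.
\item[(I2)] Under $\Spin_8\times k^*$, the algebra $\so_{10}$ has weights
$-2,0,2$, and $\mathbb S^*$ is the sum of two half-spin modules of weights
$\pm1$. A non-isotropic vector $v$ of weight $1$ has an open $\Spin_{10}$-orbit,
whose complement has dimension $11$. Its stabiliser is $\Spin_7\ltimes M$, where
$\Spin_7\subset\Spin_8$ and $M$ is the weight $2$ space of $\so_{10}$.
\end{enumerate}
Put $\fs=\so_7$ and $\fa=\fs\ltimes M$. Two applications of Ra\"\i s' formula
give $\ind\q=\ind\fa=1+2=3$. The bidegrees below were found by
Yakimova~\cite[Prop.~3.10]{Y2}; we also need a section.

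\begin{lemma}\label{spin7}
$Y(\fa)$ contains elements $F_1,F_2,F_3$ of bidegrees $(0,2)$, $(2,2)$, $(6,4)$
in $(\fs,M)$ which have a section.
\end{lemma}

\begin{proof}
\emph{The stabiliser.} Grade $\fs=\bigoplus_{i=-2}^2\fs_i$ by the coefficient of
the short simple root. Then $\fs_0=\mathfrak{gl}_3$, and $\fs_1,\fs_2$ are dual
three-dimensional $\fsl_3$-modules. The module $M^*$ has components of degrees
$\frac32,\frac12,-\frac12,-\frac32$ and dimensions $1,3,3,1$. Choose $u_\pm$ of
degree $\pm\frac32$ such that $u(\tau)=u_++\tau u_-$ satisfies
$q(u(\tau))=\tau$. For $i=1,2$, the action on $u_-$ maps $\fs_i$ bijectively
onto the component of degree $i-\frac32$. The action on $u_+$ does the same for
$\fs_{i-3}$. So for each $x\in\fs_i$ there is a unique $x'\in\fs_{i-3}$ such
that $x+x'$ kills $u(1)$. By dimension, the stabiliser of $u(1)$, of type
${\rm G}_2$, is
\[
\fk=\fk_0\oplus\fk_1\oplus\fk_2,\qquad\fk_0=\fsl_3,\qquad
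\fk_i=\{x+x'\mid x\in\fs_i\}.
\]

Give $\fk_i$ weight $i$. An element $P\in Y(\fk)$ is fixed by the centre of
${\rm SL}_3$, so it is a sum of ${\rm SL}_3$-invariant components $P^{(j)}$ of
weight $3j$. Let $P_2,P_6$ be basic invariants of $\fk$, of degrees $2$ and $6$.
Then $P_2=P_2^{(0)}+P_2^{(1)}$, where $P_2^{(1)}$ is the non-degenerate pairing
between $\fk_1$ and $\fk_2$. The terms of $P_6$ of weight greater than $6$ lie
in
\[
S^6\fk_2,\qquad \fk_0\otimes\fk_1\otimes S^4\fk_2,\qquad
S^3\fk_1\otimes S^3\fk_2 .
\]
The first space has no non-zero ${\rm SL}_3$-invariant. Neither has the second,
since $S^4k^3$ does not occur in $\fsl_3\otimes k^3$. The invariants of the
third are the multiples of $(P_2^{(1)})^3$. After subtracting a multiple of
$P_2^3$ from $P_6$, we may assume that $P_6^{(j)}=0$ for $j>2$.

\emph{The invariants.} By (I1), $\Spin_7\times k^*$ is transitive on
$\{q\ne0\}$. The stabiliser of $u(1)$ is generated by ${\rm G}_2$ and $(-1,-1)$,
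and the latter acts trivially on $\fs^*$. So for $P\in Y(\fk)$ the formula
\[
\tilde P(g\zeta,\lambda g\,u(1))=P(\zeta|_\fk)\qquad
(g\in\Spin_7,\ \lambda\in k^*)
\]
defines an $\fa$-invariant regular function on $\fs^*\times\{q\ne0\}$, of degree
$0$ in the second variable. Let $g$ be the element acting in degree $i$ by
$\lambda^{2i}$, and put $\tau=\lambda^{-6}$. Then $g$ sends $u(1)$ to
$\lambda^3u(\tau)$, and sends $x+x'\in\fk_i$ to $\lambda^{2i}(x+\tau x')$. Hence
\begin{equation}\label{pole}
\tilde P(\zeta,u(\tau))=\sum_j\tau^{-j}P^{(j)}(\zeta_\tau),
\end{equation}
where $\zeta_\tau\in\fk^*$ equals $\zeta$ on $\fk_0$ and
$\zeta_\tau(x+x')=\zeta(x+\tau x')$.

Put $F_1=q$, $F_2=q\tilde P_2$ and $F_3=q^2\tilde P_6$. By~\eqref{pole}, each
$F_i(\zeta,u(\tau))$ is a polynomial in $\zeta$ and $\tau$. Suppose that
$q^jF_i$ is a polynomial for some $j\ge1$. It then vanishes on
$\fs^*\times\{u_+\}$, hence by (I1) wherever $q=0$. So $q^{j-1}F_i$ is also a
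polynomial. It follows that $F_i\in Y(\fa)$.

\emph{The section.} Take a Cartan subalgebra of $\fk$ inside $\fk_0$. The long
root vectors lie in $\fk_0$. Choose simple roots $\alpha$ (short) and $\beta$
(long) with $x_{-\alpha}\in\fk_2$ and $x_\alpha\in\fk_1$, and let
$\theta=3\alpha+2\beta$. Define $\eta=\eta(a,b)\in\fk^*$ to be $1$ on
$x_{-\alpha}$ and $x_{-\beta}$, $a$ on $x_\alpha$, $b$ on $x_\theta$, and zero
on the Cartan subalgebra and the other root vectors. The torus-invariant
monomials in these four vectors are the products of
\[
x_\alpha x_{-\alpha}\ \ (\text{degree }2,\text{ weight }3)\qquad\text{and}\qquad
x_\theta x_{-\alpha}^3x_{-\beta}^2\ \ (\text{degree }6,\text{ weight }6).
\]
The cube of the first has weight $9$, so it does not occur in $P_6$. Thus the
only components which can be non-zero at $\eta$ are $P_2^{(1)}(\eta)=\kappa a$
and $P_6^{(2)}(\eta)=\kappa'b$, for constants $\kappa\ne0$ and $\kappa'$.

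The point $\eta(0,0)$ is regular nilpotent. By Kostant~\cite[Thm.~9]{K}, the
basic invariants of a semisimple Lie algebra have independent differentials at
every regular point. So $P_6$ contains a monomial
$x\,x_{-\alpha}^ix_{-\beta}^{5-i}$. Here $x$ must be a root vector of height
$5$, that is $x=x_\theta$. Hence $\kappa'\neq0$.

Finally let $\zeta\in\fs^*$ vanish on $\fs_{-1}$, on $\fs_{-2}$ and on the
centre of $\fs_0$, and restrict to $\eta(a,b)$ on $\fk$. It is unique and depends
polynomially on $a,b$, and $\zeta_\tau=\eta(a,b)$ for all $\tau$.
By~\eqref{pole}, the $F_i$ take the values $\tau,\kappa a,\kappa'b$ at
$(\zeta,u(\tau))$.
\end{proof}

\begin{theorem}\label{thmE6}
For $\g$ of type ${\rm E}_6$ and $s=1$ or $6$, the algebra $\p$ has property
{\rm (P)} with degrees $6,8,18$.
\end{theorem}

\begin{proof}
Take $v$ as in (I2), and let $F\in Y(\fa)$ have bidegree $(i,j)$. The formula
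$\hat F(g\zeta,gv)=F(\zeta|_\fa)$, for $g\in\Spin_{10}$, defines a
$\q$-invariant regular function on $\so_{10}^*\times\Spin_{10}\cdot v$. The
complement of this open set has codimension $5$, so $\hat F\in Y(\q)$.

The function $\hat F$ has degree $i+j$ in $\zeta$. The torus $k^*$ of (I2) fixes
$\fs$, multiplies $M$ by $\lambda^2$ and multiplies $v$ by $\lambda$. So
$\hat F(\zeta,\lambda v)=\lambda^{2j}\hat F(\zeta,v)$, and $\hat F$ is
homogeneous of degree $i+3j$.

Thus $\hat F_1,\hat F_2,\hat F_3$ have degrees $6,8,18$, whose sum is
$\frac12(61+3)$. Compose the section of Lemma~\ref{spin7} with a linear right
inverse of the restriction map $\so_{10}^*\to\fa^*$, and take $v$ as second
component. This gives a section of the $\hat F_i$. Since $\ind\q=3$,
Lemma~\ref{reg} applies.
\end{proof}

\begin{thebibliography}{PPY}

\bibitem[F]{F} F. Fauquant-Millet, \emph{Weierstrass sections for some truncated
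parabolic subalgebras}, arXiv:1907.11755.

\bibitem[FJ]{FJ} F. Fauquant-Millet and A. Joseph, \emph{Semi-centre de
l'alg\`ebre enveloppante d'une sous-alg\`ebre parabolique d'une alg\`ebre de Lie
semi-simple}, Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 155--191.

\bibitem[FL1]{FL1} F. Fauquant-Millet and P. Lamprou, \emph{Slices for maximal
parabolic subalgebras of a semisimple Lie algebra}, Transform. Groups 22 (2017),
911--932.

\bibitem[FL2]{FL2} F. Fauquant-Millet and P. Lamprou, \emph{Polynomiality for
the Poisson centre of truncated maximal parabolic subalgebras},
arXiv:1701.02238.

\bibitem[I]{I} J.-I. Igusa, \emph{A classification of spinors up to dimension
twelve}, Amer. J. Math. 92 (1970), 997--1028.

\bibitem[J1]{J1} A. Joseph, \emph{A preparation theorem for the prime spectrum
of a semisimple Lie algebra}, J. Algebra 48 (1977), 241--289.

\bibitem[J2]{J2} A. Joseph, \emph{Compatible adapted pairs and a common slice
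theorem for some centralizers}, Transform. Groups 13 (2008), 637--669.

\bibitem[JS]{JS} A. Joseph and D. Shafrir, \emph{Polynomiality of invariants,
unimodularity and adapted pairs}, Transform. Groups 15 (2010), 851--882.

\bibitem[K]{K} B. Kostant, \emph{Lie group representations on polynomial rings},
Amer. J. Math. 85 (1963), 327--404.

\bibitem[P]{P} D. Panyushev, \emph{On the coadjoint representation of
$\mathbb Z_2$-contractions of reductive Lie algebras}, Adv. Math. 213 (2007),
380--404.

\bibitem[PPY]{PPY} D. Panyushev, A. Premet and O. Yakimova, \emph{On symmetric
invariants of centralisers in reductive Lie algebras}, J. Algebra 313 (2007),
343--391.

\bibitem[PY]{PY} D. Panyushev and O. Yakimova, \emph{Semi-direct products
involving ${\rm Sp}_{2n}$ or ${\rm Spin}_n$ with free algebras of symmetric
invariants}, arXiv:1802.07131.

\bibitem[R]{R} M. Ra\"\i s, \emph{L'indice des produits semi-directs
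$E\times_\rho\g$}, C. R. Acad. Sci. Paris S\'er. A 287 (1978), 195--197.

\bibitem[Y1]{Y1} O. Yakimova, \emph{A counterexample to Premet's and Joseph's
conjectures}, Bull. Lond. Math. Soc. 39 (2007), 749--754.

\bibitem[Y2]{Y2} O. Yakimova, \emph{Symmetric invariants of
$\mathbb Z_2$-contractions and other semi-direct products}, Int. Math. Res. Not.
(2017), 1674--1716.

\end{thebibliography}

\end{document}
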